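# Weak-noise solution for a quenched spin-1 antiferromagnetic condensate in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a harmonically trapped spin-1 antiferromagnetic condensate quenched from the easy-axis to the easy-plane polar phase, a problem that Symes *et al.* [arXiv:1810.02493] treated by classical field simulation. For quenches shallower than the spin interaction energy, we solve the two-dimensional classical field problem in the limit of weak noise and a wide trap. The spinor is an explicit rational function of a Gaussian random field, and we prove an error bound that holds through nonlinear saturation. This gives the decay time, spin densities, order parameter correlations and vortex number with no fitted parameters. During the transition the nematic domains grow as $L^2\propto\sinh(2\Omega t)$, with $\Omega$ set by the trap, while the superfluid phase stays ordered. The later coarsening stage is not covered.

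## I. INTRODUCTION

The quadratic Zeeman energy $q$ selects the nematic order of an antiferromagnetic spin-1 condensate [1]. The director lies along the field in the easy-axis polar (EAP) phase at $q>0$, and perpendicular to it in the easy-plane polar (EPP) phase at $q<0$. Kang *et al.* [2] quenched a large quasi-two-dimensional (quasi-2D) sodium condensate between these phases. They observed a delayed decay of the initial state, a transfer of spin fluctuations to short length scales, and eventually half-quantum vortices (HQVs).

Symes, Baillie and Blakie [3] simulated this experiment using the truncated Wigner method. They described the decay time by a uniform-gas formula with two fitted parameters. They obtained the spin densities, domain sizes and vortex number numerically, and fitted the late-time domain size to the law $[t/\ln t]^{1/2}$ of Ref. [4]. Later studies of HQV relaxation and conservative 2D coarsening have also relied on simulation [5,6].

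Analytic results on spinor quenches mostly concern the linearized uniform gas [7–10] or a single spatial mode [11]. Trapped systems have been treated by linear mode analysis and by simulation [12,13]. To our knowledge, no controlled solution includes the trap, many unstable modes and the nonlinearity together.

Here we give such a solution for $|q|$ below the central spin interaction energy. The linear instability prepares a Gaussian field that obeys an imaginary-time oscillator equation. At each point the spinor then follows the spin-mixing separatrix, with a timing and orientation set by this field. The observables of Ref. [3] become explicit Gaussian integrals.

The idea of writing an ordering field as a nonlinear function of a Gaussian field is due to Suzuki and to Kawasaki, Yalabik and Gunton [14]. Hairer, Lê and Rosati proved a result of this kind for the dissipative Allen–Cahn equation [15]. Our equation is conservative and has no smoothing or maximum principle. We use instead an exact identity for the trapped Bogoliubov equations, Eq. (19).

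The paper is organized as follows. Section II defines the model and the limit. In Sec. III we state the solution, apply it to the initial decay, the spin densities and the spatial order, and then give the proof. We conclude in Sec. IV.

## II. SYSTEM AND FORMALISM

We use the 2D spin-1 Gross-Pitaevskii equation (GPE) with couplings $g_n,g_s>0$. Let $n_0$ be the central Thomas-Fermi density. Our units of energy, length and field are $g_sn_0$, $\hbar/\sqrt{Mg_sn_0}$ and $\sqrt{n_0}$. Cartesian components are defined by $\psi_{\pm1}=\mp(\psi_x\mp i\psi_y)/\sqrt2$ and $\psi_0=\psi_z$. After the quench,

$$
i\partial_t\boldsymbol\psi=\big[H+\mu(|\boldsymbol\psi|^2-1)\big]\boldsymbol\psi-p\,\boldsymbol\psi_\perp+|\boldsymbol\psi|^2\boldsymbol\psi-(\boldsymbol\psi\cdot\boldsymbol\psi)\boldsymbol\psi^*, \tag{1}
$$

where $\boldsymbol\psi_\perp=(\psi_x,\psi_y,0)$, $\mu=g_n/g_s$, $p=|q|/g_sn_0$, and

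$$
H=K+V,\qquad K=-\tfrac12\nabla^2,\qquad V=\tfrac12(\omega_x^2x^2+\omega_y^2y^2).
$$

We take $0<p<1$ and define $\theta_0\in(0,\pi/4)$, $\gamma$ and $D$ by

$$
\sin^2\theta_0=p/2,\qquad \gamma=\sin2\theta_0=\sqrt{p(2-p)},\qquad D=(1-p)/\gamma .
$$

Here $\gamma$ is the largest instability rate of the uniform gas.

### A. Initial state

Let $\psi_g>0$ be the scalar ground state and $n_g=\psi_g^2$. Then

$$
H_0\psi_g=0,\qquad H_0\equiv H-\mu(1-n_g)\ge0. \tag{2}
$$

Following Ref. [3], we add noise in the eigenmodes $\phi_j$ of $H$ with energies $\varepsilon_j<k_BT$:

$$
\boldsymbol\psi(\mathbf x,0)=\psi_g\hat{\mathbf z}+\epsilon\sum_{\varepsilon_j<k_BT}\boldsymbol\alpha_j\phi_j(\mathbf x),\qquad \epsilon^2=\frac{Mg_s}{\hbar^2}. \tag{3}
$$

The components of $\boldsymbol\alpha_j$ are independent complex Gaussians. The transverse ones have variance $\frac12$. The $z$ component has variance $\bar n_j+\frac12$, where $\bar n_j$ is the Bose occupation.

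### B. Weak-noise limit

Set $\omega=\sqrt{\omega_x\omega_y}$. We define a saturation time $t_*$ and an amplitude scale $\kappa$ by

$$
\epsilon e^{\gamma t_*}=\omega^{-1/2},\qquad \kappa(t)=e^{\gamma(t-t_*)}.
$$

We let $\epsilon,\omega\to0$ at fixed $p$, $\mu$, $T$ and $\omega_x/\omega_y$, with

$$
\omega^{\delta-1}\le t_*\le\tau/\omega. \tag{4}
$$

Here $\tau$ is any fixed number and $\delta>0$ is small. At the upper end of this range the trap changes the domain growth at leading order. At the lower end the number of domains in the saturating region diverges.

### C. Nematic and superfluid order

An EPP state has $\boldsymbol\psi_\perp\propto e^{i\theta}(\cos\phi,\sin\phi)$. Its nematic order is measured by $\psi_1^*\psi_{-1}\propto e^{2i\phi}$. Its superfluid order is measured by the singlet amplitude $\alpha_\perp=\psi_x^2+\psi_y^2\propto e^{2i\theta}$ [4]. We write $G_\phi$ and $G_\theta$ for the two-point functions of these fields, each divided by the root-mean-square (rms) values of the field at the two points. The spin density is $\mathbf F=-i\boldsymbol\psi^*\times\boldsymbol\psi$.

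## III. RESULTS

### A. Field after the quench

For a real planar vector $\mathbf a$, define

$$
\mathbf U(\mathbf a)=e^{i\theta_0}\big(\cos\theta_0\,\mathbf d-i\sin\theta_0\,\hat{\mathbf z}\big),\qquad
\mathbf d=\frac{(2\mathbf a,\;1-|\mathbf a|^2)}{1+|\mathbf a|^2}. \tag{5}
$$

Then $|\mathbf U|=1$, $\mathbf U(0)=\hat{\mathbf z}$, and

$$
i\gamma(\mathbf a\cdot\partial_{\mathbf a})\mathbf U=-p\,\mathbf U_\perp+\mathbf U-(\mathbf U\cdot\mathbf U)\mathbf U^*. \tag{6}
$$

To check Eq. (6), use $(\mathbf a\cdot\partial_{\mathbf a})\mathbf d=d_z\mathbf d-\hat{\mathbf z}$ and $\mathbf U\cdot\mathbf U=e^{2i\theta_0}(1-p-i\gamma d_z)$. Thus $\mathbf U(e^{\gamma t}\mathbf a)$ is the single-mode separatrix [11] in stereographic coordinates.

The spatial structure is governed by the oscillator

$$
\mathcal H=DK+\frac{p}{\gamma\mu}V,\qquad\text{with frequencies}\quad\Omega_k=\omega_k\sqrt{\frac{1-p}{(2-p)\mu}}\quad(k=x,y). \tag{7}
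$$

Let $\{h\}$ be its real orthonormal eigenfunctions, with eigenvalues $\lambda_h$. For $j=x,y$, the real and imaginary parts of $\psi_j(\mathbf x,0)$ can be written as $\epsilon P\xi_j$. Here $P$ projects onto $H<k_BT$, and $\xi_j$ is a pair of real white noises of variance $\frac14$. With $(\cdot,\cdot)$ the real $L^2$ product, define

$$
a_j(\mathbf x,t)=\frac{\epsilon}{2\cos\theta_0}\sum_h b_{j,h}\,e^{(\gamma-\lambda_h)t}h(\mathbf x),\qquad b_{j,h}=(f_+h,\xi_j), \tag{8}
$$

where $f_+=(\sin\theta_0,\cos\theta_0)^T/\gamma$. The $b_{j,h}$ are independent Gaussians of variance $1/4\gamma^2$, and $\partial_t\mathbf a=(\gamma-\mathcal H)\mathbf a$.

**Theorem.** *There is a $\delta>0$ such that the following holds for all sufficiently small $\omega$ under condition (4). For any given time with*

$$
\tfrac12\omega^{\delta-1}\le t\le t_*+\delta\ln(1/\omega),
$$

*the solution of Eqs. (1) and (3) satisfies*

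$$
\sup_{\mathbf x}\big|\boldsymbol\psi(\mathbf x,t)-\psi_g(\mathbf x)\,\mathbf U(\mathbf a(\mathbf x,t))\big|\le\omega^{1/3}\min\{1,\kappa(t)\} \tag{9}
$$

*with probability at least $1-\exp(-\omega^{-\delta})$.*

The proof is in Sec. III E. The interval extends past saturation by a time that diverges in the limit.

The two components of $\mathbf a$ are independent, with covariance proportional to the kernel of $e^{-2t\mathcal H}$. Mehler's formula gives

$$
\langle a_i(\mathbf x)a_j(\mathbf x')\rangle=\tfrac12\delta_{ij}\,\sigma(\mathbf x)\sigma(\mathbf x')\,\mathcal C(\mathbf x-\mathbf x'),
$$

where

$$
\mathcal C(\mathbf r)=\exp\Big(-\sum_k\frac{r_k^2}{2\ell_k^2}\Big),\qquad \ell_k^2=\frac{D}{\Omega_k}\sinh(2\Omega_kt), \tag{10}
$$

$$
\sigma^2(\mathbf x,t)=\frac{\epsilon^2e^{2\gamma t}}{8\pi\gamma^2(2-p)\,\ell_x\ell_y}\exp\Big(-\sum_k\frac{\Omega_k\tanh(\Omega_kt)}{D}\,x_k^2\Big). \tag{11}
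$$

Although the cloud is inhomogeneous, the normalized field $\mathbf a/\sigma$ is statistically translation invariant.

Below we work in a central window spanning any fixed number of correlation lengths $\ell_k$, and average over the event on which Eq. (9) holds. In this window $n_g\to1$, and $\sigma/\kappa$ lies between a positive constant and $O(\omega^{-\delta/2})$. The transverse field has typical size $\min\{\sigma,1/\sigma\}$, which is much larger than the error in Eq. (9). The formulas that follow are therefore asymptotically exact.

### B. Decay of initial state

We define the local EAP fraction by $\eta=1-\langle|\boldsymbol\psi_\perp|^2\rangle/n_g$. Since $|\mathbf a|^2$ is exponentially distributed with mean $\sigma^2$, the local averages are given by

$$
I_m(\sigma)\equiv\langle|\mathbf d_\perp|^{2m}\rangle=\int_0^\infty\Big[\frac{4s}{(1+s)^2}\Big]^m e^{-s/\sigma^2}\frac{ds}{\sigma^2}.
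$$

In particular,

$$
1-\eta=(1-p/2)\,I_1,\qquad I_1=4y\big[(1+y)e^{y}E_1(y)-1\big],\quad y=\sigma^{-2}, \tag{12}
$$

where $E_1$ is the exponential integral.

Let $\sigma_1$ be the smallest root of $(1-p/2)I_1=0.2$. The time $t_1$ at which $\eta$ falls to $0.8$ at the trap center obeys

$$
2\gamma t_1=\ln\frac{8\pi\gamma^2(2-p)\,\sigma_1^2\,\ell_x(t_1)\ell_y(t_1)}{\epsilon^2}+o(1). \tag{13}
$$

This determines the central value of $\gamma t_1$, whose window-averaged counterpart was a fitting constant in Ref. [3]. It is independent of the temperature and the noise cutoff, as the simulations there indicated.

As an illustration, we reduce the cloud of Refs. [2,3] to 2D using a Thomas-Fermi axial profile. This gives $g_sn_0/2\pi\hbar\approx11.4$ Hz and $\epsilon^{-2}\approx7\times10^3$, with radii $232\,\mu$m and $160\,\mu$m. For $q/2\pi\hbar=-2.7$ Hz, Eq. (13) gives $t_1\approx0.13$ s. The fit of Ref. [3] gives $0.15$ s for the window average, which should lag the center. The constants in our theorem are not explicit, so this comparison is only indicative.

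The function $I_1$ peaks at about $0.78$, near $\sigma^2=1.4$. The first rapid decay therefore stops at

$$
\eta\approx0.22+0.39\,p .
$$

The experiment also found that the decay halts, at a cloud-averaged value that rises with $|q|$ [2].

### C. Behavior of spin and spin-singlet densities

Equation (5) gives $\mathbf F=\gamma\,\hat{\mathbf z}\times\mathbf d$ and $\alpha_\perp=e^{2i\theta_0}(1-p/2)|\mathbf d_\perp|^2$ at leading order. Hence

$$
\langle F_\perp^2\rangle=\gamma^2I_1=2p(1-\eta),\qquad\langle|\alpha_\perp|^2\rangle=(1-p/2)^2I_2. \tag{14}
$$

The axial spin density vanishes at this order, but it is generated by spin currents. Its leading term is

$$
F_z=\nabla\cdot\mathbf J,\qquad \mathbf J=\cot\theta_0\,\frac{a_x\nabla a_y-a_y\nabla a_x}{1+|\mathbf a|^2}. \tag{15}
$$

We show in Sec. III E that this holds around saturation, after smoothing over any fixed fraction of $\ell\equiv\sqrt{\ell_x\ell_y}$.

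Once $\sigma\gg1$, most of the window has passed through the spin-mixing pulse and has $\mathbf d\approx-\hat{\mathbf z}$. At each zero of $\mathbf a$, however, $\mathbf d=\hat{\mathbf z}$. Each zero thus carries a skyrmion of $\mathbf d$, whose radius $\ell/\sigma$ shrinks as $e^{-\gamma t}$. In such a core the right-hand side of Eq. (15) grows as $\sigma^2/\ell^2$, while $\langle F_\perp^2\rangle$ falls as $\sigma^{-2}\ln\sigma$.

This is an explicit mechanism for the transfer to small scales seen in Ref. [2]. It also accounts for the axial magnetization growing while the transverse magnetization decays [3].

On larger scales the pulse moves outward along the contour $\sigma=1$. For $\Omega_kt\ll1$, Eq. (11) shows that this contour has the ellipticity of the cloud. Expanding rings of that shape were reported for the shallowest quenches in Ref. [2].

### D. Growth of spatial order

Before saturation ($\sigma\ll1$), Wick's theorem gives

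$$
G_\phi=\mathcal C^2,\qquad G_\theta=\tfrac12(1+\mathcal C^2).
$$

The distance along axis $k$ at which $G_\phi$ falls to one half is therefore

$$
L_{\phi,k}^2(t)=\frac{D\ln2}{\Omega_k}\sinh(2\Omega_kt). \tag{16}
$$

For $\Omega_kt\ll1$ this is the diffusive spreading familiar from uniform Bogoliubov theory [7,8], with no logarithmic correction. At later times the trap makes the growth faster than diffusive.

The same length controls the order through saturation, because the map (5) preserves the direction of $\mathbf a$. We have $\phi=\arg(a_x+ia_y)$ and $\theta=\theta_0$. The standard phase-difference moments of a complex Gaussian pair [16] then give

$$
\langle\cos2(\phi-\phi')\rangle=1+\frac{1-\mathcal C^2}{\mathcal C^2}\ln(1-\mathcal C^2),\qquad\langle e^{2i(\theta-\theta')}\rangle=1, \tag{17}
$$

throughout the interval of the theorem. The director obeys dynamic scaling with the lengths $\ell_k(t)$, and the superfluid phase remains ordered.

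We count vortices as phase windings in $\psi_{\pm1}$, as in Ref. [3], at a resolution that is an arbitrarily small fixed fraction of $\ell$. At leading order $\psi_{\pm1}$ is a nonvanishing multiple of $a_x\mp ia_y$. The zeros of $\mathbf a$ are almost surely simple, and outside small disks around them the relative error in Eq. (9) tends to zero in probability. Each disk therefore carries unit windings of opposite sign in $\psi_1$ and $\psi_{-1}$, and there are no windings elsewhere.

The Kac–Rice formula [17] applied to Eq. (10) gives a density of zeros $1/(2\pi\ell_x\ell_y)$. The mean number of windings in a window of area $A_w$ is thus

$$
N_v=\frac{A_w}{\pi\ell_x\ell_y}=\ln2\,\frac{A_w}{\pi L_{\phi,x}L_{\phi,y}}. \tag{18}
$$

This is the counterpart, during the transition, of the late-time comparison between $N_v$ and $A_w/\pi L^2$ in Ref. [3]. At this stage the HQVs are paired into spin vortices, so their number measures the nematic order only.

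### E. Proof of the theorem

Constants $c,C>0$ are independent of $\epsilon$, $\omega$ and $\delta$. We write $A\lesssim B$ if $A\le C\omega^{-C\delta}B$ for small $\omega$, and we choose $\delta$ at the end.

Let $\|\cdot\|$ be the $L^2$ norm, $\|f\|_{(k)}=\|(1+H)^{k/2}f\|$, and $\|f\|_X=\|f\|_{(2)}$. Integration by parts shows that $\|f\|_X$ is equivalent to $\|f\|+\|\nabla^2f\|+\|Vf\|$, uniformly in $\omega\le1$. Hence

$$
\|f\|_\infty\le C\|f\|_X,\qquad\|fg\|_X\le C\|f\|_X\|g\|_X,\qquad\|fg\|_X\le C\|f\|_{C^2}\|g\|_X.
$$

In particular, the GPE has a unique solution for as long as its $X$ norm stays bounded.

#### 1. Ground state

We need the following standard Thomas-Fermi estimates (cf. Ref. [18]). With $\varrho=n_g-1+V/\mu$, derivatives of any fixed order $k\ge0$ obey

$$
|\partial^k\psi_g|\le C,\qquad|\partial^k(1-\psi_g)|\le C(\omega^2+V),\qquad|\partial^k\varrho|\le C(\omega^2+V^2).
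$$

The maximum principle gives $\psi_g\le\min\{1,e^{2\mu-V}\}$. Interior elliptic estimates then give the first bound.

On $V\le2\mu/3$ we have $\psi_g\ge c$, by comparison with a small multiple of the Dirichlet ground state of a large fixed disk. With $\psi_{\rm TF}=\sqrt{1-V/\mu}$, the difference $\chi=\psi_g-\psi_{\rm TF}$ satisfies there

$$
K\chi+\mu\psi_g(\psi_g+\psi_{\rm TF})\chi=-K\psi_{\rm TF}=O(\omega^2).
$$

The boundary of this region is at distance at least $c/\omega$ from the region $V\le\mu/2$. On the smaller region, $\chi$ and its derivatives are therefore $O(\omega^2)$, which gives the other two bounds. For $V>\mu/2$ they follow from the first bound.

#### 2. Bound on the linear evolution

Write a transverse component as $u+iv$ and set $w=(u,v)^T$. Linearizing Eq. (1) gives

$$
\dot w=\mathcal Lw,\qquad\mathcal L=\begin{pmatrix}0&H_0-p+2n_g\\p-H_0&0\end{pmatrix}.
$$

Decompose $w=w_+e_++w_-e_-$, where $e_\pm=(\cos\theta_0,\pm\sin\theta_0)^T$, so that $w_+=f_+\cdot w$. Define

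$$
\mathcal K=(u,H_0u)+(v,[H_0+2n_g]v),\qquad\mathcal S=p\|w\|^2+(1-p)\mathcal K.
$$

Direct differentiation shows that $\mathcal K-p\|w\|^2$ is conserved and that $d\|w\|^2/dt=4(u,n_gv)$. Thus $\dot{\mathcal S}=4\gamma^2(u,n_gv)$. Completing the square gives

$$
\begin{aligned}
\dot{\mathcal S}&=2\gamma(\mathcal S-\mathcal D),\\
\mathcal D&=(1-p)(w,H_0w)+p\int(1-n_g)|w|^2+2\gamma^2\int n_gw_-^2 .
\end{aligned} \tag{19}
$$

Both $H_0$ and $1-n_g$ are nonnegative, and $H_0+\mu(1-n_g)=H$. Therefore

$$
c\|w\|_{(1)}^2\le\mathcal S\le C\|w\|_{(1)}^2,\qquad\mathcal D\ge c\big[(w,Hw)+\|w_-\|^2\big]. \tag{20}
$$

Perturbations of the $z$ component obey $\dot u=H_0v$ and $\dot v=-(H_0+2\mu n_g)u$. They conserve the nonnegative energy $E=(u,[H_0+2\mu n_g]u)+(v,H_0v)$, and $|d\|w\|^2/dt|\le C\sqrt E\,\|w\|$. Their norm $\|w\|_{(1)}$ thus grows by at most a factor $C(1+t)$.

In each sector, $\|\mathcal Lw\|_{(k)}+\|w\|_{(k)}$ is equivalent to $\|w\|_{(k+2)}$ for $k=0,1$. Applying the growth bounds to $\mathcal Lw$ and interpolating gives

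$$
\|e^{t\mathcal L}w\|_{(k)}\le Ce^{\gamma t}\|w\|_{(k)},\qquad k=1,2,3, \tag{21}
$$

with $e^{\gamma t}$ replaced by $1+t$ for the $z$ component.

#### 3. Linear evolution of the noise

We treat one transverse component and drop the index $j$. We claim that for $\frac12\omega^{\delta-1}\le t\le2\tau/\omega$,

$$
\Big\langle\Big\|e^{t(\mathcal L-\gamma)}P\xi-e_+\sum_hb_he^{-\lambda_ht}h\Big\|_X^2\Big\rangle\lesssim\omega^2. \tag{22}
$$

*Approximate eigenvectors.* Since $H_0=K+\mu\varrho$, we can write $\mathcal L=\mathcal L_0+\mathcal L_1+\mathcal L_2$ with

$$
\mathcal L_0=\begin{pmatrix}0&2-p\\p&0\end{pmatrix},\quad
\mathcal L_1=\begin{pmatrix}0&K-2V/\mu\\-K&0\end{pmatrix},\quad
\mathcal L_2=\varrho\begin{pmatrix}0&\mu+2\\-\mu&0\end{pmatrix}.
$$

These satisfy

$$
\mathcal L_0e_\pm=\pm\gamma e_\pm,\qquad \mathcal L_1e_+h=-e_+\mathcal Hh+e_-\mathcal Bh,\qquad \mathcal B=(K-pV/\mu)/\gamma .
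$$

Call $h$ *low* if $\lambda_h\le\Lambda\equiv\omega^{1-2\delta}$. The number of low modes is $\lesssim1$. For each of them set

$$
r_h=e_+h+\frac{1}{2\gamma}\,e_-\mathcal Bh .
$$

Let $\mathcal O_k$ denote any product of $k$ factors $\partial_i$ or $\omega x_i$. Expressing these factors in ladder operators gives $\|\mathcal O_kh\|\le C_k\lambda_h^{k/2}$. It follows that

$$
(\mathcal L-\gamma+\lambda_h)r_h=\frac{1}{2\gamma}(\mathcal L_1+\lambda_h)e_-\mathcal Bh+\mathcal L_2r_h
$$

has $X$ norm $\lesssim\omega^2$. Equation (21) and Duhamel's formula then give

$$
\|e^{t(\mathcal L-\gamma)}r_h-e^{-\lambda_ht}e_+h\|_X\lesssim\omega. \tag{23}
$$

Exchanging the two components turns $\mathcal L$ into its adjoint. Let $l_h$ be $r_h/\gamma$ with its components exchanged. Then

$$
\|(\mathcal L^\dagger-\gamma+\lambda_h)l_h\|\lesssim\omega^2,\qquad \|l_h-f_+h\|\lesssim\omega. \tag{24}
$$

*The remainder.* Set

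$$
z(t)=e^{t(\mathcal L-\gamma)}\Big(P\xi-\sum_{\rm low}b_hr_h\Big).
$$

The map $\xi\mapsto z(0)$, from $L^2$ to the norm $\|\cdot\|_{(3)}$, has operator norm $\lesssim1$ and rank $\lesssim\omega^{-2}$. Thus $\langle\|z(0)\|_{(3)}^2\rangle\lesssim\omega^{-2}$. By Eq. (21), for any nonrandom $g$, both $(g,z(t))$ and $(g,\mathcal Lz(t))$ have rms value $\lesssim\|g\|$.

For low modes we have $\|(1-P)h\|\le\|Hh\|/k_BT\lesssim\omega$ and $|(l_h,r_{h'})-\delta_{hh'}|\lesssim\omega$. Hence $(l_h,z(0))$ has rms value $\lesssim\omega$. By Eq. (24), $(\partial_t+\lambda_h)(l_h,z)$ has rms value $\lesssim\omega^2$. Integrating over a time at most $2\tau/\omega$, and using Eq. (24) again, we find

$$
\sum_{\rm low}\big\langle(h,z_+(t))^2\big\rangle\lesssim\omega^2. \tag{25}
$$

The same bound holds for $\mathcal Lz$, because $(l_h,\mathcal Lz)-(\gamma-\lambda_h)(l_h,z)$ has rms value $\lesssim\omega^2$.

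The remaining part of $z$ is controlled by $\mathcal D$. The spectral decomposition of $\mathcal H$ gives

$$
\Lambda\|z_+\|^2\le(z_+,\mathcal Hz_+)+\Lambda\sum_{\rm low}(h,z_+)^2 .
$$

Since $\mathcal H\le CH$, Eq. (20) implies $\Lambda\mathcal S\le C\mathcal D+C\Lambda\sum_{\rm low}(h,z_+)^2$. For $z$, Eq. (19) reads $\dot{\mathcal S}=-2\gamma\mathcal D$. Together with Eq. (25), this yields

$$
\langle\mathcal S(z(t))\rangle\lesssim\omega^{-2}e^{-c\Lambda t}+\omega^2\lesssim\omega^2,
$$

because $\Lambda t\ge\frac12\omega^{-\delta}$. The same argument applies to $\mathcal Lz$, so $\langle\|z(t)\|_X^2\rangle\lesssim\omega^2$.

The modes with $\lambda_h>\Lambda$ contribute less than any power of $\omega$ to the sum in Eq. (22). With Eq. (23), this proves the claim.

#### 4. Nonlinear evolution

Define $t_0$ by $\kappa(t_0)=\omega^4$, and let $t'=\min\{t,t_0\}$. A centered Gaussian vector in a Hilbert space exceeds $s$ times its rms norm with probability at most $2e^{-s^2/4}$. Outside an event of probability $\exp(-\omega^{-\delta})$, we therefore have all of the following:

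- The initial noise has $X$ norm $\lesssim\epsilon/\omega$. This uses $\sum_j(\bar n_j+1)\le C\omega^{-2}$.
- The norm in Eq. (22) is $\lesssim\omega$ at time $t'$.
- Every coefficient obeys $|b_{j,h}|\le\omega^{-\delta}(1+\lambda_h/\omega)$.

The last property gives, at all times in the interval of the theorem,

$$
\|\mathcal O_k\mathbf a\|\lesssim\kappa\,\omega^{(k-1)/2},\qquad\|\mathcal O_k\mathbf a\|_\infty\lesssim\kappa\,\omega^{k/2}. \tag{26}
$$

Write $\boldsymbol\Psi=\psi_g\mathbf U(\mathbf a)$ and $\mathbf e=\boldsymbol\psi-\boldsymbol\Psi$.

*Times up to $t_0$.* By Eq. (21), the linearly evolved noise has $X$ norm $\lesssim\kappa\omega^{-3/2}\ll1$. Duhamel's formula and a continuity argument give the same bound for $\boldsymbol\psi-\psi_g\hat{\mathbf z}$. They also bound the nonlinear correction by $\lesssim\kappa^2\omega^{-3}\le\kappa\omega$.

At time $t'$ the transverse linear solution differs from $2\cos\theta_0e^{i\theta_0}\mathbf a$ by $\lesssim\epsilon e^{\gamma t'}\omega=\kappa\omega^{1/2}$. The linear $z$ component is smaller than this. By Eq. (26), $\boldsymbol\Psi-\psi_g\hat{\mathbf z}$ differs from the same expression by $\lesssim\kappa\omega^{1/2}+\kappa^2\omega^{-1/2}$. Hence, at time $t'$,

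$$
\|\mathbf e\|_X\lesssim\kappa\,\omega^{1/2}. \tag{27}
$$

*Times after $t_0$.* We control the error at the linear growth rate, as is usual in nonlinear instability arguments [19]. Insert $\boldsymbol\Psi$ into Eq. (1) and use $|\mathbf U|=1$ with Eqs. (2) and (6). The left side minus the right side is

$$
\begin{aligned}
\mathbf R={}&\psi_g(1-n_g)\big[\mathbf U-(\mathbf U\cdot\mathbf U)\mathbf U^*\big]-i\psi_g\big(\mathcal H\mathbf a\cdot\partial_{\mathbf a}\big)\mathbf U\\
&+\nabla\psi_g\cdot\nabla\mathbf U+\tfrac12\psi_g\nabla^2\mathbf U .
\end{aligned}
$$

All derivatives of $\mathbf U$ with respect to $\mathbf a$ are bounded, and the square bracket vanishes at $\mathbf a=0$. Each term contains either two gradients acting on $\mathbf a$ or a factor bounded by $C(\omega^2+V)$. Since $\kappa\lesssim1$, Eq. (26) gives $\|\mathbf R\|_X\lesssim\kappa\omega^{1/2}$. For small $\delta$ it also gives

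$$
\|\boldsymbol\Psi-\psi_g\hat{\mathbf z}\|_{C^2}\le C\beta(t),\qquad\beta=\min\{1,\omega^{-C\delta}\kappa\}.
$$

As long as $\|\mathbf e\|_X\le\min\{1,\kappa\}$, we therefore have

$$
\|\dot{\mathbf e}-\mathcal L\mathbf e\|_X\le C\beta\|\mathbf e\|_X+\|\mathbf R\|_X .
$$

By Eq. (21), the ratio $Y=\|\mathbf e\|_X/\kappa$ obeys

$$
Y(t)\le CY(t_0)+C\int_{t_0}^t\Big(\beta Y+\frac{\|\mathbf R\|_X}{\kappa}\Big)ds .
$$

The interval has length $O(\ln\omega^{-1})$, and $\int\beta\,ds\le C+C\delta\ln\omega^{-1}$. Gronwall's inequality gives $Y\lesssim\omega^{1/2}$, which is Eq. (27) on all of $[t_0,t]$.

Finally, choose $\delta$ so that the accumulated factor $\omega^{-C\delta}$, including $\kappa\le\omega^{-\gamma\delta}$, is $o(\omega^{-1/6})$. The assumed bound on $\|\mathbf e\|_X$ then holds by continuity, and Eq. (9) follows. ∎

#### 5. Axial spin density

The GPE gives the continuity equation

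$$
\partial_tF_z+\nabla\cdot\mathbf j=0,\qquad \mathbf j=\mathrm{Im}(\psi_1^*\nabla\psi_1-\psi_{-1}^*\nabla\psi_{-1}).
$$

For $\boldsymbol\Psi$ the current is $-n_g\cos^2\theta_0|\mathbf d_\perp|^2\nabla\phi$. This equals $-\partial_t\mathbf J$ if we set $n_g=1$ and $\partial_t\mathbf a=\gamma\mathbf a$. Equations (26) and (27) therefore give $\|\mathbf j+\partial_t\mathbf J\|\lesssim\omega^{1/2}$ on $[t_0,t]$.

The time integral of $\|\mathbf j\|$ up to $t_0$, the norm $\|\mathbf J(t_0)\|$, and $\int|F_z(0)|$ are all $\lesssim\omega^5$. For any fixed smooth $g$ of compact support, it follows that

$$
\Big|\int g(\mathbf x/\ell)\,(F_z-\nabla\cdot\mathbf J)\,d\mathbf x\Big|\lesssim\omega^{1/2}.
$$

The $\nabla\cdot\mathbf J$ term alone is of order one at saturation, which establishes Eq. (15).

## IV. CONCLUSION AND OUTLOOK

We have solved the classical field model of a shallow EAP-to-EPP quench in a 2D harmonic trap, in the weak-noise limit and through nonlinear saturation. In this regime the decay curve, spin densities, correlation functions and vortex number studied numerically in Ref. [3] have explicit forms. The solution shows how the trap accelerates domain growth and why the first decay halts. It also shows how collapsing skyrmions carry magnetization to small scales.

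The theorem concerns the 2D classical field equation with $|q|<g_sn_0$, so it excludes the deepest quench of Refs. [2,3]. It also ends while the skyrmions are still large compared with the spin healing length. It therefore does not establish the late-time $[t/\ln t]^{1/2}$ law, and Eq. (16) describes an earlier stage of domain growth.

A natural next step is to follow one collapsing skyrmion down to the healing length, where we expect its two windings to separate into free HQVs. Equation (18) could be tested by comparing the positions and number of density holes in the $m=\pm1$ components near $t_1$.

## References

[1] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[2] S. Kang, S. W. Seo, J. H. Kim, and Y. Shin, Phys. Rev. A **95**, 053638 (2017).

[3] L. M. Symes, D. Baillie, and P. B. Blakie, arXiv:1810.02493.

[4] L. M. Symes and P. B. Blakie, Phys. Rev. A **96**, 013602 (2017).

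[5] M. T. Wheeler, H. Salman, and M. O. Borgh, arXiv:2110.02671.

[6] A. J. Groszek and T. P. Billam, arXiv:2601.02687.

[7] A. Lamacraft, Phys. Rev. Lett. **98**, 160404 (2007).

[8] H. Saito, Y. Kawaguchi, and M. Ueda, Phys. Rev. A **76**, 043613 (2007).

[9] M. Uhlmann, R. Schützhold, and U. R. Fischer, Phys. Rev. Lett. **99**, 120407 (2007).

[10] R. Barnett, A. Polkovnikov, and M. Vengalattore, Phys. Rev. A **84**, 023606 (2011).

[11] W. Zhang, D. L. Zhou, M.-S. Chang, M. S. Chapman, and L. You, Phys. Rev. A **72**, 013602 (2005); C. S. Gerving *et al.*, Nat. Commun. **3**, 1169 (2012).

[12] C. Klempt *et al.*, Phys. Rev. Lett. **103**, 195302 (2009); J. D. Sau, S. R. Leslie, D. M. Stamper-Kurn, and M. L. Cohen, Phys. Rev. A **80**, 023622 (2009).

[13] H. Saito, Y. Kawaguchi, and M. Ueda, arXiv:1301.4770.

[14] M. Suzuki, Prog. Theor. Phys. **56**, 77 (1976); K. Kawasaki, M. C. Yalabik, and J. D. Gunton, Phys. Rev. A **17**, 455 (1978).

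[15] M. Hairer, K. Lê, and T. Rosati, *The Allen–Cahn equation with generic initial datum*, Probab. Theory Relat. Fields **186**, 957 (2023).

[16] D. Middleton, *An Introduction to Statistical Communication Theory* (McGraw-Hill, 1960).

[17] B. I. Halperin, in *Physics of Defects*, Les Houches Session XXXV (North-Holland, 1981); M. V. Berry and M. R. Dennis, Proc. R. Soc. A **456**, 2059 (2000).

[18] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006).

[19] E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
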